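\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Flattening a CR singular point of real codimension two:
the optimal second order condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: Fang and Huang proved that a real analytic
submanifold of real codimension two in $\CC^{n+1}$, $n\ge2$, whose CR
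points are non-minimal, can be holomorphically flattened at a
non-degenerate CR singular point, apart from an exceptional class in
$\CC^3$. We remove this exception, and we determine exactly the quadratic
parts, degenerate or not, for which non-minimality implies
flattenability. We also prove a flattening theorem for CR singular points
of higher order, and we show that formal flattenability implies
holomorphic flattenability whenever the submanifold is not Levi-flat.

\tableofcontents

\section{Introduction}

Let $M$ be a smooth submanifold of real codimension two in $\CC^{n+1}$.
The largest complex subspace of $T_pM$ has dimension $n-1$ or $n$. One
calls $p$ a CR point if this dimension is constant near $p$, and a CR
singular point otherwise. For $n=1$, Bishop [Bis] showed that a family of
attached holomorphic discs issues from every elliptic CR singular point.
The discs sweep out a Levi-flat hypersurface, whose regularity up to $M$
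was established by Kenig--Webster [KW], Moser--Webster [MW], Huang--Krantz
[HK] and Huang [Hu1]. In the real analytic category, this regularity means
that $M$ can be mapped biholomorphically into a real hyperplane.

The problem for $n\ge2$ was taken up by Dolbeault--Tomassini--Zaitsev
[DTZ1-2]. Here there is an obstruction already at the CR points: each of
them has to be \emph{non-minimal}, that is, it must lie on a proper CR
submanifold of $M$ of CR dimension $n-1$. The question is when this
condition suffices at a CR singular point. It was studied by Huang--Yin
[HY1-2] and Fang--Huang [FH]; see also the recent survey [GS].

Throughout the paper $n\ge2$. We place the CR singular point at the origin
and choose coordinates $(z,w)\in\CC^n\times\CC$ in which $M$ is a graph
\begin{equation}\label{M}
w=F(z,\bar z),\qquad F=O(|z|^2).
\end{equation}
After the holomorphic quadratic terms are absorbed into $w$, we have
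\begin{equation}\label{Q}
F=Q+O(|z|^3),\qquad Q=B(z,\bar z)+\ov{q(z)},
\end{equation}
where $B=\sum b_{jk}z_j\bar z_k$ and $q$ is a holomorphic quadratic form.
A change of coordinates preserving this form replaces $Q$ by
$\mu Q(Tz,\ov{Tz})$, with $\mu\ne0$ and $T\in GL_n(\CC)$. We call two such
forms equivalent. The point $0$ is \emph{non-degenerate} if
$\det(b_{jk})\neq0$.

\begin{definition}
(A) $(M,0)$ can be \emph{holomorphically flattened} if there is a
convergent power series $H(z,w)$, with $H(0)=0$ and $H_w(0)\ne0$, such
that $H(z,F)$ is real-valued. The map $(z,w)\mapsto(z,H)$ then sends $M$
into $\{\Im w=0\}$. It can be \emph{formally flattened} if there is such a
formal series $H$, with $F$ replaced by its Taylor series.

(B) $Q$ is \emph{admissible} if it is equivalent to none of the following:
\begin{itemize}
\item[(I)] $\ov{q(z)}$, where $q$ is any quadratic form, possibly zero;
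\item[(II)] $\bar z_1\big(m(z)+c\bar z_1\big)$, where $m\neq0$ is a linear
form and $c\in\CC$;
\item[(III)] $\bar z_1(z_2+\bar z_2)$.
\end{itemize}
\end{definition}

Types (I) and (II) are the Levi-flat quadrics, classified by Gong--Lebl
[GL]. Type (III) is an example of Huang [Hu2], [FH, Example 3.1]. In all
three types $B$ has rank at most one.

The main theorem of [FH] says that a real analytic $M$ with non-minimal CR
points can be holomorphically flattened at a non-degenerate CR singular
point, unless $n=2$ and $Q$ is equivalent to
\begin{equation}\label{exc}
|z_1|^2-|z_2|^2+\lambda(\bar z_1^2+\bar z_2^2),\qquad\lambda\ge\tfrac12 .
\end{equation}
The proofs in [HY1] and [FH] attach discs to elliptic slices of $M$, and
(\ref{exc}) has no such slice. To our knowledge this case has remained
open. It is also excluded from the application to the Levi-flat Plateau
problem in [LNR3, Corollary 1.2]. Our main result settles it and gives the
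complete answer in terms of $Q$.

\begin{theorem}\label{main}
{\rm(a)} Let $M$ be a real analytic submanifold given by (\ref{M}) and
(\ref{Q}), with $Q$ admissible. Then $(M,0)$ can be holomorphically
flattened if and only if $M$ is non-minimal at its CR points near $0$.

{\rm(b)} If $Q$ is not admissible, there is a polynomial $F=Q+O(|z|^3)$
such that $M=\{w=F\}$ is CR singular at $0$, is non-minimal at its CR
points, and cannot be flattened at $0$, even formally.
\end{theorem}

\begin{corollary}\label{cor}
Let $M$ be real analytic and non-minimal at its CR points, and suppose
that $\operatorname{rank}B\ge2$. This includes every non-degenerate CR
singular point. Then $(M,0)$ can be holomorphically flattened, and it lies
in a unique germ of a non-singular real analytic Levi-flat hypersurface.
\end{corollary}

Theorem \ref{main}(a) also covers forms with $\operatorname{rank}B=1$,
such as $|z_1|^2+\bar z_2^2$ and $|z_1|^2+\bar z_1\bar z_2$. We derive it
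from two results that are not restricted to quadratic singularities. For a
function $F(z,\bar z)$, put
$$\Lambda_F=\p\pb F\wedge\p\bar F\wedge\pb F .$$
This form vanishes identically exactly when $\{w=F\}$ is Levi-flat at its
CR points. Give $z_j$ and $\bar z_j$ a positive integer weight $\nu_j$,
and regard $z,\bar z$ as independent variables.

\begin{theorem}\label{model}
Let $P(z,\bar z)$ be a real-valued weighted homogeneous polynomial such
that
\begin{itemize}
\item[\rm(i)] $P_{\bar z_1},\dots,P_{\bar z_n}$ have no common
non-constant factor in $\CC[z,\bar z]$;
\item[\rm(ii)] $\Lambda_P\not\equiv0$.
\end{itemize}
Let $M$ be a smooth submanifold (\ref{M}), non-minimal at its CR points,
such that the Taylor series of $F$ is $P$ plus terms of higher weight.
Then $(M,0)$ can be formally flattened. If $M$ is real analytic, it can be
holomorphically flattened.
\end{theorem}

For instance, $P=\sum_{j=1}^n\pm|z_j|^{2k_j}$ is allowed for all
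$k_j\ge1$ and all signs. Together with Proposition \ref{quad}, the theorem
shows that a smooth $M$ with non-minimal CR points and admissible $Q$ can
be formally flattened. For definite $B$, formal flattening was proved in
[HY2] and [FH, \S7], by a detailed study of linear systems for the Taylor
coefficients.

If $M$ is non-minimal and $\Lambda_F\not\equiv0$, then $\Lambda_F$ and
$\ov{\Lambda_F}$ turn out to be proportional. We call their quotient
$\kappa$ the \emph{Levi ratio}.

\begin{theorem}\label{conv}
Let $M$ be a real analytic submanifold (\ref{M}) with
$\Lambda_F\not\equiv0$.

{\rm(a)} If $(M,0)$ can be formally flattened, then it can be
holomorphically flattened.

{\rm(b)} Suppose that $F_{\bar z_1},\dots,F_{\bar z_n}$ have no common
non-unit factor in $\CC\{z,\bar z\}$. Then $(M,0)$ can be holomorphically
flattened if and only if $M$ is non-minimal at its CR points near $0$ and
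$\kappa$ extends real analytically across $0$.
\end{theorem}

Part (a) is in the spirit of the theorem of Mattei--Moussu [MM] on formal
first integrals, although we do not use that theorem. The idea of
flattening $M$ by extending a first integral of the CR orbits appears in
Lebl--Noell--Ravisankar [LNR4, \S6], where the existence of the first
integral is assumed.

Real analyticity is essential in Corollary \ref{cor}. Example \ref{smooth}
gives a smooth $M$, with non-minimal CR points and a non-degenerate CR
singular point having an elliptic direction, that bounds no smooth
Levi-flat hypersurface. At elliptic points such a hypersurface does exist,
by Fang--Huang--Yin--Zhou [FHYZ]. We do not address the other smooth cases
of this filling problem.

The paper is organized as follows. In \S2 we express non-minimality
through the Levi ratio, and show that the slopes of the CR orbits are CR
functions. In \S3 we prove two algebraic lemmas. They are used in \S4 to
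flatten the quadratic part and in \S5 to flatten $M$ formally. In \S6 we
prove convergence, and with it all the positive results. \S7 contains the
proof of Theorem \ref{main}(b) and two further examples. No holomorphic
discs are used, and the proofs do not depend on [HY1-2] or [FH].

\section{Integrability conditions and the Levi ratio}

Write $G=\bar F$ and use $z$ as a coordinate on $M$. Where $\pb F\ne0$,
the bundle $T^{(1,0)}M$ is the kernel of $\p G$ on $(1,0)$-vectors, and
$T^{(0,1)}M$ is the kernel of $\pb F$ on $(0,1)$-vectors. So the
annihilator of $T^{(1,0)}M\oplus T^{(0,1)}M$ is spanned by $\p G$ and
$\pb F$, and a function $f$ is CR if and only if $\pb f\wedge\pb F=0$. We
have $\ov{\Lambda_F}=\p\pb G\wedge\p G\wedge\pb F$. Hence, for any
functions $a,b$,
\begin{equation}\label{levi}
d(a\,\p G+b\,\pb F)\wedge\p G\wedge\pb F=b\,\Lambda_F-a\,\ov{\Lambda_F}.
\end{equation}
In particular, the Levi form at a CR point is non-zero exactly when
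$\Lambda_F$ is non-zero there.

Let $\mathcal K$ be the field of fractions of $\CC[[z,\bar z]]$.
Conjugation acts on it by conjugating coefficients and exchanging $z$ with
$\bar z$. The substitution $z_j\mapsto t^{\nu_j}z_j$,
$\bar z_j\mapsto t^{\nu_j}\bar z_j$ embeds $\mathcal K$ in
$\CC(z,\bar z)((t))$. Thus every element of $\mathcal K$ has an expansion
in weighted homogeneous rational functions of increasing weight. We give
$dz_j$ and $d\bar z_j$ the weight $\nu_j$, so that $\p$ and $\pb$ preserve
weights.

The next proposition recasts the integrability condition of [HY2] and
[FH, \S2]. In it, smooth functions are identified with their Taylor
series.

\begin{proposition}\label{ratio}
Let $M$ be smooth and non-minimal at its CR points, and suppose that the
Taylor series of $\Lambda_F$ is not zero. Then there is a unique
$\kappa\in\mathcal K$ with $\Lambda_F=\kappa\,\ov{\Lambda_F}$, and
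$\kappa\bar\kappa=1$. Put
$$\theta=\kappa\,\p G+\pb F,\qquad
\sigma=\sum_j\sigma_j\,dz_j=\p F-\kappa\,\p G,$$
so that $\theta=dF-\sigma$. Then $\theta\wedge d\theta=0$ and
\begin{equation}\label{slope}
\pb\sigma_j\wedge\pb F=0,\qquad j=1,\dots,n .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ be the open set where $\Lambda_F\ne0$. It consists of CR
points. Through each $x\in\Omega$ passes a proper submanifold $X\subset M$
to which the CR vector fields and their conjugates are tangent. All their
iterated brackets are then tangent to $X$. Since the Levi form at $x$ is
not zero, these fields and their brackets of length two already span a
space of dimension at least $2n-1$, which must be $\CC T_xX$. They
therefore span an involutive subbundle of corank one over $\Omega$.

Locally its annihilator is spanned by a form $\theta_0=a\,\p G+b\,\pb F$
with $\theta_0\wedge d\theta_0=0$. Since $\theta_0$ divides
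$\p G\wedge\pb F$, formula (\ref{levi}) gives
$b\Lambda_F=a\ov{\Lambda_F}$.

Choose a coefficient $\lambda_1$ of $\Lambda_F$ with non-zero Taylor
series, and let $\lambda_2$ be the corresponding coefficient of
$\ov{\Lambda_F}$. On $\Omega$, the form
$\theta_1=\lambda_1\p G+\lambda_2\pb F$ is a multiple of $\theta_0$. So on
$\Omega$,
$$\lambda_2\Lambda_F=\lambda_1\ov{\Lambda_F},\qquad
\theta_1\wedge d\theta_1=0 .$$
These identities also hold off $\Omega$, where $\lambda_1=\lambda_2=0$.
Hence they hold for the Taylor series, and we can take
$\kappa=\lambda_1/\lambda_2$ and $\theta=\theta_1/\lambda_2$. Conjugating
$\Lambda_F=\kappa\ov{\Lambda_F}$ gives $\kappa\bar\kappa=1$.

Finally, $d\theta=-\p\sigma-\pb\sigma$. The component of type $(1,2)$ of
$\theta\wedge d\theta=0$ is therefore $\pb F\wedge\pb\sigma=0$, which is
(\ref{slope}).
\end{proof}

\begin{remark}\label{nonmin}
Let $M$ be real analytic, and suppose that it carries a non-constant
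real-valued real analytic CR function $R$. Then $M$ is non-minimal at its
CR points. Indeed, the level sets of $R$ show this on the dense set where
$dR\ne0$. For real analytic CR manifolds, minimality is equivalent to
finite type, which is an open condition [BER, Chapter I].
\end{remark}

\section{CR functions on a polynomial model}

For quadrics, part (a) of the following lemma is due to
Lebl--Noell--Ravisankar [LNR1], [LNR4]. Our proof of it is the classical
division argument of de Rham.

\begin{lemma}\label{descent}
Let $P\in\CC[z,\bar z]$, not necessarily real, satisfy condition {\rm(i)}
of Theorem \ref{model}.
\begin{itemize}
\item[\rm(a)] If $g\in\CC[z,\bar z]$ and $\pb g\wedge\pb P=0$, then
$g\in\CC[z,P]$.
\item[\rm(b)] If $g\in\CC(z,\bar z)$ and $\pb g\wedge\pb P=0$, then
$g\in\CC(z,P)$.
\item[\rm(c)] If $U_1,\dots,U_n\in\CC(z,w)$ have least common denominator
$\beta$, then the functions $U_j(z,P)$ have least common denominator
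$\beta(z,P)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (i), $\pb P\ne0$, so $z_1,\dots,z_n,P$ are algebraically independent.

(a) We use induction on the degree of $g$ in $\bar z$, the case of degree
zero being clear. By (i) and unique factorization, $\pb g=g_1\pb P$ for a
polynomial $g_1$ of lower degree in $\bar z$. Applying $\pb$ gives
$\pb g_1\wedge\pb P=0$. So $g_1=p_w(z,P)$ for some polynomial $p(z,w)$,
and $g-p(z,P)$ does not depend on $\bar z$.

(b) We have $dg\wedge dP\wedge dz_1\wedge\dots\wedge dz_n=0$, so $g$ is
algebraic over $\CC(z,P)$. Choose $c\in\CC[z,P]\setminus\{0\}$ such that
$cg$ is integral over $\CC[z,P]$. Since $\CC[z,\bar z]$ is integrally
closed, $cg$ is a polynomial. Now apply (a) to $cg$.

(c) Write $U_j=\alpha_j/\beta$, where $\beta,\alpha_1,\dots,\alpha_n$ have
no common factor. By Gauss's lemma, the ideal that they generate contains
a non-zero polynomial $r(z)$. Suppose that an irreducible $\delta$ divides
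$\beta(z,P)$ and all the $\alpha_j(z,P)$. Then $\delta$ divides $r$, so
$\delta\in\CC[z]$. By (i), the reduction of $P$ modulo $\delta$ is a
non-constant polynomial in $\bar z$ over the domain $\CC[z]/(\delta)$.
It is thus transcendental over this domain. It follows that $\delta$
divides $\beta$ and all the $\alpha_j$, a contradiction.
\end{proof}

\begin{lemma}\label{nodiv}
Let $P$ be a real-valued weighted homogeneous polynomial with
$\Lambda_P\not\equiv0$. Let $f(z)\ne0$ be a weighted homogeneous
holomorphic polynomial of positive weight. Then $P$ does not divide
$f+\bar f$.
\end{lemma}

\begin{proof}
Suppose that it does. Setting $z=0$ with $\bar z$ free, we see that
$P(0,\bar z)\ne0$. View $P$ as a polynomial in $\bar z$ over $\CC[z]$. By
homogeneity, one of its coefficients is a non-zero constant.

Let $K\subset L$ be algebraic closures of $\CC(f)$ and $\CC(z)$. The
polynomial $f+\bar f$ lies in $K[\bar z]$. Its irreducible factors there
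stay irreducible in $L[\bar z]$, because $K$ is algebraically closed. So
$P$ is an element of $L$ times an element of $K[\bar z]$. As $P$ has a
non-zero constant coefficient, $P\in K[\bar z]$.

Every coefficient $c(z)$ of $P$ is therefore algebraic over $\CC(f)$, and
so $dc\wedge df=0$. This gives $\p P=\rho\,df$ for a rational function
$\rho$. Then $\p\pb P\wedge\p P=0$, contrary to $\Lambda_P\not\equiv0$.
\end{proof}

\section{Quadratic flattening}

In this section all weights $\nu_j$ equal one. The following proposition
was proved for non-degenerate $B$ in [FH, Theorem 1.2], and for $n=2$ in
[FH, Theorem 3.1], by going through a list of normal forms. The proof
below needs no such list.

\begin{proposition}\label{quad}
Let $M$ be smooth and non-minimal at its CR points, with $Q$ admissible.
Then there is $\mu\ne0$ such that $P=\mu Q+\bar\mu q$ is real-valued and
satisfies conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{model}.
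\end{proposition}

\begin{proof}
Since $Q$ is not of type (I), $B\neq0$. Suppose that the linear forms
$Q_{\bar z_j}$ had a common factor. After a linear change of coordinates,
$Q$ would then depend on $\bar z$ only through $\bar z_1$, and would be of
type (II). So $Q$ satisfies (i).

By [GL, Theorem 1.1], a non-zero $Q$ with $\Lambda_Q\equiv0$ is equivalent
to one of
$$\bar z_1^2+\dots+\bar z_k^2,\qquad |z_1|^2+\gamma\bar z_1^2,\qquad
\bar z_1z_2,\qquad \bar z_1z_2+\bar z_1^2 .$$
These are of type (I) or (II). So $\Lambda_Q\not\equiv0$.

For any $\mu\neq0$ we have $\pb P=\mu\pb Q$ and
$\Lambda_P=\mu^2\bar\mu\Lambda_Q$, so (i) and (ii) hold for $P$. It
remains to make $\mu B$ real-valued. This is possible if $B$ and $\bar B$
are linearly dependent over $\CC$. Assume that they are independent.

The lowest order term of $\Lambda_F$ is $\Lambda_Q$, so Proposition
\ref{ratio} applies. The leading term $\kappa_0$ of $\kappa$ satisfies
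$\Lambda_Q=\kappa_0\ov{\Lambda_Q}$ and $\kappa_0\bar\kappa_0=1$. The
coefficients of $\Lambda_Q$ are quadratic forms. We can therefore write
$\kappa_0=\bar b/b$ in lowest terms, with $b$ homogeneous of degree
$s\le2$.

The lowest order part of (\ref{slope}) says that the coefficients of
$\p Q-\kappa_0\p\bar Q$ satisfy the hypothesis of Lemma \ref{descent}(b)
for the model $Q$. Their least common denominator is $b$, since the
coefficients of $\p\bar Q$ have no common factor. By Lemma
\ref{descent}(b),(c),
\begin{equation}\label{qid}
b=\beta(z,Q),\qquad
\bar b\,(\p\bar B+dq)-b\,\p B=\sum_j\alpha_j(z,Q)\,dz_j .
\end{equation}
Here $\beta$ and $\alpha_j$ are weighted homogeneous polynomials in
$(z,w)$ of weights $s$ and $s+1$, where $w$ has weight two.

\medskip\noindent{\it Case $s=0$.} The terms of (\ref{qid}) that involve
$\bar z$ give $\bar b\,\p\bar B=b\,\p B$. Hence $\bar b\bar B=bB$, a
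contradiction.

\medskip\noindent{\it Case $s=1$.} Now $b=\ell(z)$ is a linear form, and
$\alpha_j=c_jw+\alpha_j(z,0)$. Put $h=\sum c_jz_j$. The terms of degree
two and of degree one in $\bar z$ give
\begin{equation}\label{s1}
\bar\ell\,\p\bar B=\bar q\,dh,\qquad
\bar\ell\,dq=\ell\,\p B+B\,dh .
\end{equation}
Contracting the first equation with $\sum z_j\,\p/\p z_j$, we get
$\bar\ell\bar B=h\bar q$. So $q=\ell m$ and $B=m\bar h$ for a linear form
$m$. The forms $m$ and $h$ are independent, because $B$ and $\bar B$ are.
The second equation in (\ref{s1}) becomes
$$\bar\ell\,(\ell\,dm+m\,d\ell)=\bar h\,(\ell\,dm+m\,dh).$$
The left side is not zero, so $h=t\ell$ for a constant $t$. Comparing the
coefficients of $dm$ gives $t=1$. Thus $Q=\bar\ell\,(m+\bar m)$ with
$\ell,m$ independent. This is type (III), a contradiction.

\medskip\noindent{\it Case $s=2$.} Now $b=cQ+r(z)$, with $r$ a quadratic
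form. Contracting (\ref{qid}) with $\sum z_j\,\p/\p z_j$ gives
$$\bar b\,(\bar B+2q)-bB=A_2(z)\,Q+A_4(z),$$
where $A_k$ is homogeneous of degree $k$. The terms of bidegree $(1,3)$ in
$(z,\bar z)$ give $\bar r\bar B=c\,\bar qB$.

If $r\ne0$, then $\bar B/B$ does not depend on $z$. By conjugation it does
not depend on $\bar z$ either, so it is constant. If $r=0$, then $c\ne0$
and $q=0$. The terms of bidegree $(2,2)$ then give $\bar c\bar B^2=cB^2$,
and again $\bar B/B$ is constant. This contradiction completes the proof.
\end{proof}

\section{Formal flattening}

We now prove the formal part of Theorem \ref{model}. Let $\nu$ be the
weight of $P$, and give $w$ the weight $\nu$.

\begin{proposition}\label{step}
Let $M$ and $P$ be as in Theorem \ref{model}. Suppose that $\Im F$ is $E$
plus terms of higher weight, where $E$ is weighted homogeneous of weight
$N>\nu$. Then $E=2\Re f(z,P)$ for a weighted homogeneous polynomial
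$f(z,w)$ of weight $N$.
\end{proposition}

\begin{proof}
{\it Step 1: The linearized equation.} The lowest term of $\Lambda_F$ is
$\Lambda_P$, of weight $3\nu$. So Proposition \ref{ratio} applies, and
$$(\kappa-1)\,\ov{\Lambda_F}=\p\pb(F-G)\wedge\p G\wedge\pb F .$$
The right side has no term of weight less than $N+2\nu$. Hence
$\kappa=1+2ik+\cdots$, where $k$ is a weighted homogeneous rational
function of weight $N-\nu$, possibly zero. It is real because
$\kappa\bar\kappa=1$. Therefore
$$\sigma=\p(F-G)-(\kappa-1)\,\p G=2iu+\cdots,\qquad
u:=\p E-k\,\p P,$$
and
\begin{equation}\label{lin}
dE=k\,dP+u+\bar u .
\end{equation}
By the lowest order part of (\ref{slope}) and Lemma \ref{descent}(b),
$u=\sum U_j(z,P)\,dz_j$ with $U_j\in\CC(z,w)$.

\medskip
{\it Step 2: The only possible pole is $w=0$.} Let $b$ be the denominator
of $k$ in lowest terms. It is weighted homogeneous, and we may take it
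real. By (i) and conjugation, the coefficients of $\p P$ have no common
factor. So $b$ is the least common denominator of the coefficients of $u$.
By Lemma \ref{descent}(c), $b=\beta(z,P)$, where $\beta$ is the least
common denominator of the $U_j$.

Write $\beta_w$ for $\beta_w(z,P)$. Since $b$ is real,
$$db=\ov{\beta_w}\,\p P+\beta_w\,\pb P .$$
Formula (\ref{levi}), applied with $F=G=P$, gives
$(\beta_w-\ov{\beta_w})\Lambda_P=0$. By (ii), $\beta_w$ is real, and so
$db=\beta_w\,dP$. On the other hand,
$db=\sum\beta_{z_j}(z,P)\,dz_j+\beta_w\,dP$. Thus $\beta$ depends only on
$w$. Being weighted homogeneous, it is a constant times a power of $w$.
Hence $U_j\in\CC[z,w,w^{-1}]$.

\medskip
{\it Step 3: Integration.} Put $U=\sum U_j\,dz_j$, and let $d_z$ denote
the exterior derivative in $z$ with $w$ fixed. Modulo $dP$, the form $du$
equals the $(2,0)$-form $\omega=(d_zU)(z,P)$. Apply $d$ to (\ref{lin}) and
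multiply by $dP$. We obtain $(\omega+\bar\omega)\wedge dP=0$, whose
component of type $(2,1)$ is $\omega\wedge\pb P=0$. Hence $d_zU=0$.
Integrating the coefficient of each power of $w$, we find a weighted
homogeneous $f\in\CC[z,w,w^{-1}]$ of weight $N$ with $U=d_zf$.

By (\ref{lin}), the real rational function $e=E-2\Re f(z,P)$ satisfies
$de\wedge dP=0$. By Lemma \ref{descent}(b), $e=R(z,P)$ with $R$ rational.
Then $\sum R_{z_j}(z,P)\,dz_j\wedge\pb P=0$, so $R$ depends only on $w$.
By homogeneity $e=cP^{N/\nu}$, where $c$ is real and is zero unless $\nu$
divides $N$. Absorbing this term into $f$, we have $E=2\Re f(z,P)$.

\medskip
{\it Step 4: There is no pole.} Suppose that the lowest power of $w$ in
$f$ is $w^{-s}$ with $s>0$. Its coefficient $f_s(z)\neq0$ is weighted
homogeneous of weight $N+s\nu$. Multiplying $E=2\Re f(z,P)$ by $P^s$, we
see that $P$ divides $f_s+\bar f_s$. This contradicts Lemma \ref{nodiv}.
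So $f$ is a polynomial.
\end{proof}

Replace the coordinate $w$ by $w-2if(z,w)$. This is a biholomorphic change
near $0$, since $N>\nu$. It preserves the hypotheses of Theorem
\ref{model}, and afterwards $\Im F$ has no term of weight at most $N$. We
do this for $N=\nu+1,\nu+2,\dots$ in turn. The compositions converge
formally to a map $(z,w)\mapsto(z,H(z,w))$, where $H-w$ has only terms of
weight greater than $\nu$ and $H(z,F)$ is real. This proves the formal
part of Theorem \ref{model}.

\section{Holomorphic flattening}

In this section $F$ is convergent and $\Lambda_F\not\equiv0$. We use the
following result of Eakin--Harris [EH]; see also Gabrielov [Ga].

\begin{theorem}\label{EH}
Let $\Phi:(\CC^l,0)\to(\CC^k,0)$ be a holomorphic germ of generic rank
$k$. If $p$ is a formal power series and $p\circ\Phi$ converges, then $p$
converges.
\end{theorem}

Since $\pb F\not\equiv0$, it applies to the map
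$\pi(z,\bar z)=(z,F(z,\bar z))$ from $\CC^{2n}$ to $\CC^{n+1}$.

\subsection{Proof of Theorem \ref{conv}}

\begin{lemma}\label{real}
Let $h(z,w)$ be convergent, with $h(0)=0$ and $h_w(0)\ne0$. Suppose that
$\ov{h(z,F)}=\phi(h(z,F))$ for a formal series $\phi$ in one variable.
Then $(M,0)$ can be holomorphically flattened.
\end{lemma}

\begin{proof}
The function $h(z,F)$ is not constant, so $\phi$ converges by Theorem
\ref{EH}. Choose $c\in\CC$ with $c+\bar c\,\phi'(0)\ne0$, and put
$H=ch+\bar c\,\phi(h)$. Then $H_w(0)\ne0$, and $H=2\Re(ch)$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(a)}]
Let $H$ be a formal flattening, and put $R=H(z,F)$. We write $H_w$ for
$H_w(z,F)$ in the next two formulas. Since $R$ is real,
$$dR=\ov{H_w}\,\p G+H_w\,\pb F .$$
By (\ref{levi}), $\Lambda_F=\kappa\ov{\Lambda_F}$ with
$$\kappa=\ov{H_w}/H_w\in\CC[[z,\bar z]].$$
So $\kappa$ is a formal power series and also a quotient of two convergent
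ones. It converges, because divisibility of convergent series is the same
in $\CC\{z,\bar z\}$ as in its completion.

Put $p_j=-H_{z_j}/H_w\in\CC[[z,w]]$. Comparing the chain rule for $\p R$
with the formula for $dR$ above, we get
\begin{equation}\label{pj}
p_j(z,F)=F_{z_j}-\kappa\,G_{z_j}.
\end{equation}
By Theorem \ref{EH}, each $p_j$ converges. Hence
$$\alpha=dw-\sum p_j\,dz_j=dH/H_w$$
is a holomorphic integrable form with $\alpha(0)\neq0$. The Frobenius
theorem gives a holomorphic $h$ with $dh\wedge\alpha=0$ and $h(0,w)=w$.

In the coordinates $(z,h)$, the series $H$ does not depend on $z$. So
$H=\psi(h)$ for an invertible formal series $\psi$ in one variable. Since
$R$ is real, Lemma \ref{real} applies with $\phi=\bar\psi^{-1}\circ\psi$,
where $\bar\psi$ has the conjugate coefficients.
\end{proof}

The next lemma is a case of Malgrange's theorem on composite functions
[Ma]. Under a rank condition on $Q$ it is [LNR4, Theorem 1.1]. We include
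a short proof.

\begin{lemma}\label{severi}
Suppose that the $F_{\bar z_j}$ have no common non-unit factor. If
$f\in\CC\{z,\bar z\}$ and $\pb f\wedge\pb F=0$, then $f=p(z,F)$ with $p$
convergent.
\end{lemma}

\begin{proof}
We may assume that $F(z,0)=0$. Dividing repeatedly as in Lemma
\ref{descent}(a), we obtain convergent series $f_0=f,f_1,f_2,\dots$ with
$\pb f_k=f_{k+1}\pb F$. The formal series
$$r_k=f_k-\sum_{j\ge0}f_{k+j}(z,0)\,F^j/j!$$
satisfy $r_k(z,0)=0$ and $\pb r_k=r_{k+1}\pb F$. So if all the $r_k$ lie
in the ideal $(\bar z)^l$, then they all lie in $(\bar z)^{l+1}$. Hence
$r_0=0$. Thus $f=p(z,F)$ formally, and $p$ converges by Theorem \ref{EH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}{\rm(b)}]
If $M$ can be flattened, it is non-minimal by Remark \ref{nonmin}, and
$\kappa$ converges by the proof of (a).

Conversely, suppose that $M$ is non-minimal and $\kappa$ converges. By
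(\ref{slope}) and Lemma \ref{severi}, $\sigma_j=p_j(z,F)$ with $p_j$
convergent. Then $\theta=\pi^*\alpha$ with $\alpha=dw-\sum p_j\,dz_j$.
Since $\pi$ is generically a submersion, $\alpha$ is integrable. Choose
$h$ as in the proof of (a), and put $f=h(z,F)$.

The form $df$ is a multiple of $\theta$, and
$\bar\theta=\bar\kappa\theta$. So $d\bar f$ is a multiple of $\theta$ as
well, and in particular $\pb\bar f\wedge\pb F=0$. By Lemma \ref{severi},
$\bar f=g(z,F)$ with $g$ convergent. From $d\bar f\wedge df=0$ we get
$dg\wedge dh=0$, so $g=\phi(h)$. Now apply Lemma \ref{real}.
\end{proof}

\subsection{Proofs of Theorem \ref{model}, Theorem \ref{main}(a) and
Corollary \ref{cor}}

Theorem \ref{model} follows from \S5 and Theorem \ref{conv}(a).

In Theorem \ref{main}(a), non-minimality is necessary by Remark
\ref{nonmin}. If it holds, take $\mu$ from Proposition \ref{quad} and
replace $w$ by $\mu w+\bar\mu q(z)$. Theorem \ref{model} then applies,
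with all $\nu_j=1$.

In Corollary \ref{cor}, $Q$ is admissible, so only uniqueness needs proof.
By Cartan's theorem, a non-singular real analytic Levi-flat hypersurface
containing $M$ is locally $\{\Im H=0\}$, with $H$ holomorphic, $H(0)=0$
and $dH(0)\ne0$. As $H(z,F)$ is real and $F=O(|z|^2)$, all the
$H_{z_j}(0)$ vanish. So $H$ flattens $M$.

By (\ref{pj}), the form $dH/H_w$ is determined by $M$. Two such functions
therefore satisfy $H_2=\phi(H_1)$, with $\phi$ invertible. The values of
$H_1$ on $M$ fill a non-trivial real interval containing $0$, and $\phi$
is real on it. So $\phi$ has real coefficients, and the two hypersurfaces
coincide. \qed

\section{Proof of Theorem \ref{main}(b) and further examples}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
In each case we exhibit a non-constant real polynomial CR function on $M$,
so that $M$ is non-minimal by Remark \ref{nonmin}. We then suppose that
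$H$ is a formal flattening and derive a contradiction.

\medskip\noindent{\it Type (I).} Let $g=q$ if $q\ne0$, and let $g=z_1^3$
if $q=0$. Let $l\ge2$ be the degree of $g$, and take
$$F=\ov{g(z)}\,(1+|z|^2).$$
The function $g(z)w$ is real on $M$. Every term of $F^2$ has degree at
least $2l>l+1$ in $\bar z$. So the part of $H(z,F)$ of bidegree $(1,l+1)$
is $H_w(0)\,\bar g\,|z|^2\ne0$. But the conjugate series
$\bar H(\bar z,G)$ has no term of degree one in $z$, because $g$ divides
$G$. Hence $H(z,F)$ is not real.

\medskip\noindent{\it Type (II).} We choose $F$ to depend on $\bar z$ only
through $\bar z_1$, so that $\Re z_1$ is a CR function. If $m$ is not a
multiple of $z_1$, take $F=Q$. The part of $H(z,F)$ of bidegree $(1,1)$ is
$H_w(0)\,m\bar z_1$, which is not real.

Otherwise we may assume that $m=z_1$, and we take
$$F=|z_1|^2+(c+z_2)\,\bar z_1^2 .$$
The real series $H(z,F)$ does not depend on $\bar z_2$, so it does not
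depend on $z_2$. Differentiating in $z_2$ gives $\bar z_1^2=p(z,F)$, where
$p=-H_{z_2}/H_w$. The quadratic terms that involve $\bar z$ give
$\bar z_1^2=p_w(0)\,(|z_1|^2+c\bar z_1^2)$, which is impossible.

\medskip\noindent{\it Type (III).} Take $F=Q$. The function $z_1w$ is real
on $M$. The part of $H(z,F)$ of bidegree $(1,1)$ is
$H_w(0)\,z_2\bar z_1$, which is not real.
\end{proof}

\begin{example}
Neither hypothesis on $P$ can be dropped from Theorem \ref{model}. For
(ii), use the example of type (I) with $q$ of rank at least two, and
replace $w$ by $w+q(z)$. Then $P=q+\bar q$ satisfies (i).

For (i), take $F=|z|^4+i|z|^6$. Here $\Lambda_P\not\equiv0$, and $|z|^2$
is a real CR function. If $H(z,F)$ were real, averaging over
$z\mapsto e^{it}z$ would show that $H(0,F)$ is real. But
$H(0,F)=H_w(0)(|z|^4+i|z|^6)+O(|z|^8)$ is not.
\end{example}

\begin{example}\label{smooth}
Let $n=2$, $Q=|z_1|^2-|z_2|^2$ and $\epsilon(t)=e^{-1/t^2}$. Put
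$$f=\epsilon(Q)/z_1\ \text{ if }Q>0,\qquad
f=\epsilon(Q)/z_2\ \text{ if }Q<0,\qquad f=0\ \text{ if }Q=0 .$$
This smooth CR function on the quadric $w=Q$ is taken from [LNR2, Example
2.4]. It vanishes to infinite order on $\{Q=0\}$. Let $M$ be given by
$w=F:=Q+f$. Near $0$, the form $\pb F$ is a non-zero multiple of $\pb Q$.
So $M$ has the same CR structure as the quadric, and the level sets
$S_t=\{Q=t\}\subset M$ show that its CR points are non-minimal. The origin
is non-degenerate, and the $z_1$-direction is elliptic. We claim that $M$
is not, near $0$, the boundary of a smooth Levi-flat hypersurface with
boundary $\widehat M$.

Suppose that it is. For some $\mu$ with $|\mu|=1$, the hypersurface
$\widehat M$ is tangent to $\{\Im(\mu w)=0\}$ at $0$ and is a graph over
$\{\Re(\mu w)\ge\Re(\mu F)\}$. Its Levi form at $0$ is $(\Im\mu)Q$, so
$\mu=\pm1$. Assume that $\mu=1$; for $\mu=-1$, argue in the same way with
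$t<0$ and the negative real $z_2$-axis.

Let $t>0$ be small. The Levi form of $S_t$ is not zero, so $S_t$ is
tangent to the Levi foliation of $\widehat M$. Near $z=(\sqrt t,0)$, the
leaf bounded by $S_t$ is a holomorphic graph over one side of $\{Q=t\}$.
By uniqueness from the boundary values, it is given by
$$w=t+\epsilon(t)/z_1 .$$
At $z=(x,0)$ with $x>0$, this graph satisfies $\Re w>\Re F$ exactly when
$x<\sqrt t$. So the leaf lies over the side $Q<t$. As $x$ decreases to
$\sqrt{\epsilon(t)}$, the graph stays close to the origin and stays over
$\{\Re w>\Re F\}$. By analytic continuation, it remains a leaf of
$\widehat M$. At $x=\sqrt{\epsilon(t)}$ we have $\p w/\p z_1=-1$, and the
corresponding point tends to $0$ with $t$. This is impossible, since the
complex tangent space of $\widehat M$ is continuous and equals $\{w=0\}$
at the origin.
\end{example}

\bigskip
\centerline{\bf REFERENCES}
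\medskip
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[BER]: M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, {\it Real
Submanifolds in Complex Space and Their Mappings}, Princeton University
Press, 1999.

[Bis]: E. Bishop, Differentiable manifolds in complex Euclidean space,
{\it Duke Math. J.} 32, 1--21, 1965.

[DTZ1]: P. Dolbeault, G. Tomassini and D. Zaitsev, On Levi-flat
hypersurfaces with prescribed boundary, {\it Pure Appl. Math. Q.} 6,
725--753, 2010.

[DTZ2]: P. Dolbeault, G. Tomassini and D. Zaitsev, Boundary problem for
Levi flat graphs, {\it Indiana Univ. Math. J.} 60, 161--170, 2011.

[EH]: P. M. Eakin and G. A. Harris, When $\Phi(f)$ convergent implies $f$
is convergent, {\it Math. Ann.} 229, 201--210, 1977.

[FH]: H. Fang and X. Huang, Flattening a non-degenerate CR singular point
of real codimension two, {\it Geom. Funct. Anal.} 28, 289--333, 2018;
arXiv:1703.09135.

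[FHYZ]: H. Fang, X. Huang, W. Yin and Z. Zhou, Bounding smooth Levi-flat
hypersurfaces in a Stein manifold, arXiv:2409.08470.

[Ga]: A. M. Gabrielov, Formal relations between analytic functions, {\it
Math. USSR Izv.} 7, 1056--1088, 1973.

[GL]: X. Gong and J. Lebl, Normal forms for CR singular codimension-two
Levi-flat submanifolds, {\it Pacific J. Math.} 275, 115--165, 2015.

[GS]: X. Gong and L. Stolovitch, A survey on normal forms of real
submanifolds with CR singularity, arXiv:2605.13157.

[Hu1]: X. Huang, On an $n$-manifold in $\CC^n$ near an elliptic complex
tangent, {\it J. Amer. Math. Soc.} 11, 669--692, 1998.

[Hu2]: X. Huang, Geometric and analytic problems for a real submanifold in
$\CC^n$ with CR singularities, {\it Sci. China Math.} 60, 2017.

[HK]: X. Huang and S. Krantz, On a problem of Moser, {\it Duke Math. J.}
78, 213--228, 1995.

[HY1]: X. Huang and W. Yin, Flattening of CR singular points and
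analyticity of the local hull of holomorphy I, {\it Math. Ann.} 365,
381--399, 2016.

[HY2]: X. Huang and W. Yin, Flattening of CR singular points and
analyticity of the local hull of holomorphy II, {\it Adv. Math.} 308,
1009--1073, 2017.

[KW]: C. Kenig and S. Webster, The local hull of holomorphy of a surface
in the space of two complex variables, {\it Invent. Math.} 67, 1--21,
1982.

[LNR1]: J. Lebl, A. Noell and S. Ravisankar, Codimension two CR singular
submanifolds and extensions of CR functions, arXiv:1604.02073.

[LNR2]: J. Lebl, A. Noell and S. Ravisankar, On Lewy extension for smooth
hypersurfaces in $\CC^n\times\mathbb R$, arXiv:1704.08662.

[LNR3]: J. Lebl, A. Noell and S. Ravisankar, On the Levi-flat Plateau
problem, arXiv:1809.01276.

[LNR4]: J. Lebl, A. Noell and S. Ravisankar, A CR singular analogue of
Severi's theorem, arXiv:1909.04752.

[Ma]: B. Malgrange, Frobenius avec singularit\'es, 2. Le cas g\'en\'eral,
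{\it Invent. Math.} 39, 67--89, 1977.

[MM]: J.-F. Mattei and R. Moussu, Holonomie et int\'egrales premi\`eres,
{\it Ann. Sci. \'Ecole Norm. Sup.} 13, 469--523, 1980.

[MW]: J. Moser and S. Webster, Normal forms for real surfaces in $\CC^2$
near complex tangents and hyperbolic surface transformations, {\it Acta
Math.} 150, 255--296, 1983.
\par}

\end{document}
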